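# A short proof that the Hokkaido substitutions are first returns of toral translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loridant and Minervino proved that the shifts of a one-parameter family of reducible Pisot substitutions are first return maps of translations of the two-torus. We give a short, self-contained proof of their full statement, uniform in the parameter. It rests on one triangle inequality between five pairs of words and one counting argument.

## 1. Introduction

Fix an integer $t\ge0$ and consider the substitution
$$\sigma:\quad 1\mapsto 1^{t+1}2,\qquad 2\mapsto3,\qquad 3\mapsto4,\qquad 4\mapsto1^t5,\qquad 5\mapsto1 .$$
For $t=0$ this is the Hokkaido substitution. The main theorem of Loridant and Minervino [LM, Theorem 4] says that a three-letter recoding of its shift is measurably isomorphic to an explicit toral translation. It also says that the shift itself is the first return map of this translation to the Rauzy fractal. We state it in full as Theorem A below.

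**Known results and proofs.**

- Ei and Ito [EI] obtained the first return description for a class of five-letter substitutions containing the Hokkaido substitution, by constructing stepped surfaces and tilings.
- Baker, Barge and Kwapisz [BBK, Proposition 8.5] obtained it for a wide class of $\beta$-substitutions, from their coincidence theory of Pisot tiling spaces.
- The proof in [LM] uses higher-dimensional dual substitutions and three conditional tiling theorems. Their hypotheses are checked by computation, including a fifteenth iterate and a table of thirty coincidences. A graph calculation then identifies the tiles with the classical ones.
- There is also an arithmetic route. Our $\sigma$ is the $\beta$-substitution of a Pisot unit with the finite expansion property [A2], which yields a self-replicating tiling [A1]. More generally, Barge [B] proved pure discrete spectrum for the tiling flow of every Pisot $\beta$-substitution. From either result one must still pass to the shift and the periodic tiling.

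**What is new.** The theorem is not new; the proof is. Lemma 1 shows, by a single inequality, that words of equal geometric length have almost identical high iterates. Lemma 2 turns this directly into disjointness in measure on the torus. The rest is formal.

The proof needs no dual substitution, set equation, coincidence condition, finiteness property or tiling theorem. It uses no machine computation and no case distinction on $t$. The only outside facts are textbook ones: Kronecker's theorem, existence of invariant measures, unique ergodicity of minimal translations, and uniform recurrence of fixed points of primitive substitutions.

**Borrowed ideas.** Balanced pairs go back to Livshits; see Sirvent and Solomyak [SS] and, for reducible substitutions, Martensen [M]. Pairs of the form $(UV,VU)$ are used by Barge, Štimac and Williams [BSW]. Our triangle inequality takes the place of running the balanced pair algorithm. Section 5 uses the Gottschalk–Hedlund argument [GH] and Rauzy's coding argument [R]; compare [AM, §2].

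An independent appendix treats the conditional Theorems 1–3 of [LM], which the proof of Theorem A no longer needs.

## 2. Setting and statement

Let $u=\lim\sigma^n(1)$ and $w=\chi(u)$, where
$$\chi:\quad1\mapsto34,\qquad2\mapsto2,\qquad3\mapsto3,\qquad4\mapsto4,\qquad5\mapsto32 .$$
Let $X$ and $\Omega$ be the sets of sequences all of whose factors occur in $u$ and in $w$, respectively, and let $S$ be the shift. Sequences may be one-sided or two-sided; we treat both cases. Since $\sigma$ is primitive, $u$ and its images under non-erasing morphisms are uniformly recurrent, so their subshifts are minimal. Positions in words are numbered from $0$.

**The plane.** For a word $U$, let $[U]\in\mathbb Z^3$ count the letters $2,3,4$ in $\chi(U)$. Checking the five letters gives
$$[\sigma U]=A[U],\qquad A=\begin{pmatrix}0&0&1\\1&0&t+1\\0&1&t\end{pmatrix}\in \mathrm{SL}_3(\mathbb Z).$$
The characteristic polynomial $f(x)=x^3-tx^2-(t+1)x-1$ satisfies $f(\pm1)<0$. So it is irreducible and has a root $\beta>1$. The quadratic $q=f/(x-\beta)$ satisfies $q(\pm1)>0$ and $q(0)=1/\beta$, so its roots lie in the open unit disc.

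Hence $\mathbb R^3=\mathbb Rv\oplus K$, where $v=(1,\beta^2-t\beta,\beta)$ is a positive eigenvector for $\beta$ and $K$ is a plane contracted by $A$. On $K$, the map $A$ multiplies area $\lambda$ by $1/\beta$. Write $x^*$ for the projection of $x$ to $K$ along $v$.

**The torus.** Let $h(x)$ be the sum of the coordinates of $x$. Since $h(v)\neq0$, the group
$$\Lambda=\{x^*:x\in\mathbb Z^3,\ h(x)=0\}$$
is a lattice in $K$. Let $\pi_0:K\to\mathbb T=K/\Lambda$ be the quotient map and put $\alpha=\pi_0([2]^*)$. Then
$$\pi_0^{-1}(k\alpha)=\{x^*:x\in\mathbb Z^3,\ h(x)=k\}\qquad(k\in\mathbb Z).\tag{1}$$
The coordinates of $v$ are rationally independent, so $\mathbb Z^3+\mathbb Rv$ is dense in $\mathbb R^3$ by Kronecker's theorem. Thus translation by $\alpha$ is minimal on $\mathbb T$, and normalised area is its only invariant probability measure.

**The Rauzy fractals.** For a letter $a$ and a word $W$, put
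$$R(a)=\overline{\{[U]^*:Ua\text{ is a prefix of }u\}},\qquad \widetilde R(W)=\overline{\{[U]^*:UW\text{ is a prefix of }w\}} .$$
Let $R=\bigcup_{a=1}^5R(a)$ and $\widetilde R=\bigcup_{b=2}^4\widetilde R(b)$.

These sets are compact. Indeed, a nonempty prefix of $u=\sigma(u)$ has the form $\sigma(U)1^j$, with $U$ a shorter prefix and $0\le j\le t+1$. By induction its projection is a sum $\sum_i j_iA^i[1]^*$ with $0\le j_i\le t+1$, and such sums are bounded. A prefix of $w$ is $\chi(U)$ or $\chi(U)3$ for a prefix $U$ of $u$.

The domain exchanges are
$$E(z)=z+[a]^*\ \text{ on }R(a),\qquad \widetilde E(z)=z+[b]^*\ \text{ on }\widetilde R(b).$$

**Theorem A** ([LM, Theorem 4]). *For every $t\ge0$, the shifts $X$ and $\Omega$ have unique invariant probability measures $\mu$ and $m$, the maps $E$ and $\widetilde E$ are well defined almost everywhere, and the following hold.*

**(a)** *For $\omega\in\Omega$, the set $\bigcap_k\widetilde R(\omega_0\cdots\omega_k)$ is a single point $\phi(\omega)$. The map $\phi:\Omega\to\widetilde R$ is continuous and onto.*

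**(b)** *With normalised area on $\widetilde R$ and $\mathbb T$, both maps*
$$(\Omega,S,m)\xrightarrow{\ \phi\ }(\widetilde R,\widetilde E)\xrightarrow{\ \pi_0\ }(\mathbb T,\ z\mapsto z+\alpha)$$
*are measure-theoretic isomorphisms. In particular, the $\Lambda$-translates of $\widetilde R$ tile $K$.*

**(c)** *The map $E$ is the first return map of $\widetilde E$ to $R$, and $\phi\chi$ is an isomorphism from $(X,S,\mu)$ to $(R,E)$ with normalised area. The map $\pi_0\phi\chi$ is an isomorphism from $(X,S,\mu)$ to the first return map of the translation to $\pi_0(R)$.*

In the notation of [LM], $[U]^*$ is $\pi_c(\mathbf l(U))$ and $\Lambda$ is $\pi_c(\Lambda_{\mathcal P})$; we have only factored out the neutral space. The sign in $\widetilde E$ is the one used in their proofs. The square involving $\chi$ in their diagram must be read as $\chi(Sx)=S^{|\chi(x_0)|}\chi(x)$, which holds by definition.

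**Seven letters.** To prove (b) and (c) together, we factor $\chi=\kappa\psi$, where
$$\psi:\ 1\mapsto16,\quad5\mapsto57,\qquad\qquad\kappa:\ 1\mapsto3,\quad5\mapsto3,\quad6\mapsto4,\quad7\mapsto2,$$
and both maps fix $2,3,4$. Unlike $\chi$, the map $\psi$ is undone simply by erasing letters.

Put $y=\psi(u)$ and $\tau_n=\psi\sigma^n$. Then $y=\tau_n(u)$ for all $n$. For each fixed word $U$,
$$|\tau_nU|=h(A^n[U])=O(\beta^n).\tag{2}$$

## 3. Five pairs of words

Let $U,V$ be words on $\{1,\dots,5\}$ with $[U]=[V]$. They need not occur in $u$. By (2), $\tau_nU$ and $\tau_nV$ have the same length. Let $H_n(U,V)$ be the number of positions at which they differ.

**Lemma 1.** *If $[U]=[V]$, then $H_n(U,V)=o(\beta^n)$.*

*Proof.* Put $\rho(U,V)=\limsup_n\beta^{-n}H_n(U,V)$, which is finite by (2). The function $\rho$ is symmetric and satisfies the triangle inequality. Moreover,
$$\rho(PUQ,PVQ)=\rho(U,V),\qquad\rho(\sigma U,\sigma V)=\beta\,\rho(U,V).$$
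Let $\delta=\rho(5,32)$. In the following table, each pair after the first is the image of the previous pair with a common prefix cancelled. This gives the last column.

| $(U,V)$ | $(\sigma U,\sigma V)$ | $\rho(U,V)$ |
|---|---|---|
| $(5,\ 32)$ | $(1,\ 43)$ | $\delta$ |
| $(1,\ 43)$ | $(1^t\,12,\ 1^t\,54)$ | $\beta\delta$ |
| $(12,\ 54)$ | $(1^{t+1}\,23,\ 1^{t+1}\,5)$ | $\beta^2\delta$ |
| $(23,\ 5)$ | $(34,\ 1)$ | $\beta^3\delta$ |
| $(34,\ 1)$ | $(4\,1^t\,5,\ 1^{t+1}\,2)$ | $\beta^4\delta$ |

The two words of the final image are at distance $\beta^5\delta$. They are also joined by the path
$$4\,1^t\,5\ \longrightarrow\ 4\,(34)^t\,32\ =\ (43)^{t+1}\,2\ \longrightarrow\ 1^{t+1}\,2 .$$
This path replaces $1$ by $34$ a total of $t$ times, $5$ by $32$ once, and $43$ by $1$ a total of $t+1$ times. Therefore
$$\beta^5\delta\le\bigl(t\beta^4+(t+1)\beta+1\bigr)\delta .$$
On the other hand, expanding $f(\beta)(\beta^2-\beta+1)=0$ gives
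$$\beta^5=(t+1)\beta^4+t\beta+1 .$$
Hence $(\beta^4-\beta)\delta\le0$, and so $\delta=0$.

Write $U\sim V$ when $[U]=[V]$ and $\rho(U,V)=0$. This is an equivalence relation that respects concatenation and allows cancellation. The table now gives
$$23\sim5\sim32,\qquad34\sim1\sim43,\qquad324\sim54\sim12\sim342 .$$
Cancelling $3$ in the last chain gives $24\sim42$. So every word $U$ is equivalent to $\chi(U)$, and the letters $2,3,4$ commute modulo $\sim$. Hence the class of $U$ depends only on $[U]$. ∎

## 4. The overlaps have area zero

For $b\in\{1,\dots,7\}$, let
$$T_b=\overline{\{k\alpha:k\ge0,\ y_k=b\}}\subset\mathbb T .$$

**Lemma 2.** *If $b\ne b'$, then $T_b\cap T_{b'}$ has area zero.*

*Proof.* The compact sets
$$C_{n,j}=j\alpha+\pi_0(A^nR)$$
have area at most $\beta^{-n}\lambda(R)$. It suffices to cover $T_b\cap T_{b'}$ by $o(\beta^n)$ of them.

*Step 1: the cover.* Suppose $y_k=b$. Since $y=\tau_n(u)$, we can write $k=|\tau_nU|+j$, where $Ua$ is a prefix of $u$ and $\tau_n(a)_j=b$. By (1) and (2),
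$$k\alpha=j\alpha+\pi_0(A^n[U]^*)\in C_{n,j}.$$
So $T_b$ lies in the finite, hence closed, union of the $C_{n,j}$ for which $\tau_n(a)_j=b$ for some letter $a$. The same holds for $b'$.

Call $j$ *bad at level $n$* if there are letters $a,a'$ and a position $j'$ with
$$\tau_n(a)_j=b,\qquad\tau_n(a')_{j'}=b',\qquad C_{n,j}\cap C_{n,j'}\ne\emptyset .\tag{3}$$
The sets $C_{n,j}$ with $j$ bad cover $T_b\cap T_{b'}$.

*Step 2: there are boundedly many offsets $j-j'$.* If (3) holds, then $(j-j')\alpha=\pi_0(A^nr)$ for some $r\in R-R$. By (1), and because $A^n\mathbb Z^3=\mathbb Z^3$, there is $x\in\mathbb Z^3$ with
$$x^*=r,\qquad h(A^nx)=j-j'.\tag{4}$$
Write $x=r+sv$. Then $j-j'=h(A^nr)+s\beta^nh(v)$. Here $r$ and $A^nr$ are bounded, and $j-j'=O(\beta^n)$ by (2). So $s$ is bounded. Hence $x$ lies in a finite set $\mathcal F\subset\mathbb Z^3$ that does not depend on $n$.

*Step 3: counting.* For each $x\in\mathcal F$, fix words $P_x,Q_x$ with $[Q_x]-[P_x]=x$. By (2) and (4),
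$$|\tau_nP_x|+j=|\tau_nQ_x|+j' .$$
At this position, $\tau_n(P_xa\,Q_xa')$ has the letter $b$, while $\tau_n(Q_xa'\,P_xa)$ has the letter $b'$. For fixed $x,a,a'$, different values of $j$ give different positions. So the number of bad $j$ is at most
$$\sum_{x\in\mathcal F}\ \sum_{a,a'=1}^5H_n(P_xa\,Q_xa',\ Q_xa'\,P_xa).$$
The sum runs over a fixed finite set of pairs, so it is $o(\beta^n)$ by Lemma 1. ∎

## 5. Proof of Theorem A

**Part (a).** First take one-sided sequences. On $\Omega\times K$ consider the map
$$(\omega,z)\mapsto(S\omega,\ z+[\omega_0]^*).$$
The orbit of $(w,0)$ stays in $\Omega\times\widetilde R$. So there is a minimal nonempty compact forward-invariant set $G$. It projects onto $\Omega$, because $\Omega$ is minimal.

If $G$ contains both $(\omega,z)$ and $(\omega,z+c)$, then $G$ meets its translate by $c$. Both sets are minimal, so they are equal, and compactness forces $c=0$. Thus $G$ is the graph of a map $\phi$, which is continuous because $G$ is compact. After subtracting a constant, we have
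$$\phi(w)=0,\qquad\phi(S\omega)=\phi(\omega)+[\omega_0]^* .\tag{5}$$

It follows that $\phi(S^kw)=[w_0\cdots w_{k-1}]^*$. Cylinders are compact and open, and the orbit of $w$ is dense. So $\phi$ maps the cylinder of each word $W$ onto $\widetilde R(W)$. Together with continuity, this proves (a).

For two-sided sequences, compose $\phi$ with restriction to the nonnegative coordinates, which maps onto the one-sided shift.

**Part (b).** Let $Y$ be the subshift of $y$. By minimality and (a), we have continuous surjections
$$Y\xrightarrow{\ \kappa\ }\Omega\xrightarrow{\ \phi\ }\widetilde R\xrightarrow{\ \pi_0\ }\mathbb T .$$
By (1) and (5), their composite $p$ satisfies $p(S\eta)=p(\eta)+\alpha$. As in (a), density of the orbit of $y$ gives
$$p\{\eta:\eta_0=b\}=T_b\quad(b\le7),\qquad\phi\kappa\{\eta:\eta_0=a\}=R(a)\quad(a\le5).\tag{6}$$

Put $Z=\bigcup_{b\ne b'}(T_b\cap T_{b'})$ and $\mathbb T_0=\mathbb T\setminus(Z+\mathbb Z\alpha)$. By Lemma 2, the invariant set $\mathbb T_0$ has full measure. If $p(\eta)=z\in\mathbb T_0$, then for every $k$ the letter $\eta_k$ is the unique $b$ with $z+k\alpha\in T_b$. So $z$ determines $\eta$.

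Let $Y_0,\Omega_0,\widetilde R_0$ be the preimages of $\mathbb T_0$. The surjections
$$Y_0\to\Omega_0\to\widetilde R_0\to\mathbb T_0\tag{7}$$
have an injective composite, so each is a bijection. Each is even a homeomorphism, being the restriction of a continuous closed map to a full preimage.

Any invariant probability measure on $Y$ or $\Omega$ projects to normalised area on $\mathbb T$. It is therefore carried by $Y_0$ or $\Omega_0$, and is determined by (7). So these measures are unique, and they correspond to normalised area on $\mathbb T$.

Since $\pi_0$ preserves area locally, $\widetilde R\setminus\widetilde R_0$ is null and the bijection $\widetilde R_0\to\mathbb T_0$ preserves area.

Finally, a point $\phi(\omega)\in\widetilde R_0$ has only one preimage, so it lies in $\widetilde R(b)$ only for $b=\omega_0$. Thus $\widetilde E$ is well defined on $\widetilde R_0$. Equations (5) and (1) give $\widetilde E\phi=\phi S$ and $\pi_0\widetilde E=\pi_0+\alpha$. This proves (b).

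**Part (c).** Let $B=\{\eta\in Y:\eta_0\le5\}$. In $y$, the letter $6$ occurs exactly after each $1$, and $7$ exactly after each $5$. Hence $\psi:X\to B$ is a homeomorphism, whose inverse erases $6$ and $7$. It conjugates $S$ to the first return map of $B$.

Let $\mu$ be an invariant probability measure on $X$, and let $\mu'$ be its restriction to $\{x:x_0\in\{1,5\}\}$. The tower measure $\psi_*\mu+S_*\psi_*\mu'$ is invariant on $Y$ and restricts to $\psi_*\mu$ on $B$. So $\psi_*\mu$ is the normalised restriction to $B$ of the unique invariant probability measure of $Y$. In particular, $\mu$ is unique.

By (6) and (7), a point $\eta\in Y_0$ lies in $B$ exactly when $\phi\kappa(\eta)\in R$, and exactly when $p(\eta)\in\pi_0(R)$. The isomorphisms (7) therefore carry the first return map of $B$ to those of $R$ and $\pi_0(R)$.

Again by (6) and (7), the sets $R(a)\cap\widetilde R_0$ are disjoint. On each of them the return map adds $[\chi(a)]^*=[a]^*$, so it equals $E$. Since $\kappa\psi=\chi$, this proves (c). ∎

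**Remark (a rate).** Without taking limits, the proof of Lemma 1 shows that $D_n=H_n(5,32)$ satisfies
$$D_{n+5}\le tD_{n+4}+(t+1)D_{n+1}+D_n .$$
So $o(\beta^n)$ can be replaced throughout by $O(\theta^n)$, where $\theta<\beta$ is the positive root of $\theta^5=t\theta^4+(t+1)\theta+1$. For $t=0$ the sets $C_{n,j}$ have diameter $O(\beta^{-n/2})$. Hence $Z$ has upper box dimension at most $2\log\theta/\log\beta=1.10026\ldots$. This agrees with the boundary dimension found by Akiyama and Sadahiro [AS].

## Appendix. The conditional tiling theorems

Nothing above depends on this appendix, and notation is reset. We prove the three conditional theorems of [LM]. Parts (i) and (ii) follow their outline. The two shortcuts are Jacobi's identity, in place of their Appendix A, and Stokes' theorem, in place of their study of images of stepped surfaces.

**Setting.** Let $\sigma$ be a primitive substitution on $n$ letters, with incidence matrix $M$ and abelianisation $\mathbf l$. Suppose its Perron eigenvalue $\beta$ is a Pisot unit of degree $d$. Let $\ell$ be a positive linear form with $\ell M=\beta\ell$. Let $x\mapsto x^*$ be the spectral projection onto the $(d-1)$-dimensional space $K$ belonging to the other conjugates of $\beta$.

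A *face* $F=(x,I)$, with $x\in\mathbb Z^n$ and $|I|=d-1$, is the cube $x+\sum_{i\in I}[0,1]e_i$, oriented by the order of $I$. Let $Q(F)$ be its projection to $K$. The face is *near* if $0\le\ell(x)<\sum_{a\notin I}\ell(e_a)$. A family of faces *projects well* if they are distinct and their projections have disjoint interiors.

The dual substitution is the linear map
$$\mathbf E(x,I)=\sum\pm\Bigl(M^{-1}\bigl(x+\textstyle\sum_{b\notin J}\mathbf l(s_b)\bigr),\,J\Bigr).$$
The sum is over all $J$ and all factorisations $\sigma(b)=p_ba_bs_b$, for $b\notin J$, such that $b\mapsto a_b$ is a bijection $J^c\to I^c$. The sign is that of this bijection times $\epsilon_{IJ}=(-1)^{\sum I+\sum J}$.

We use one identity of Sano, Arnoux and Ito [SAI]: $\partial\mathbf E=\mathbf E'\partial$, where $\mathbf E'$ is a linear map on $(d-2)$-chains that turns translation by $x$ into translation by $M^{-1}x$.

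The hypotheses of [LM] give the following.

- **(N)** The remaining $n-d$ eigenvalues of $M$ have modulus $1$. In particular, $\det M=\pm1$.
- **(P)** The matrix $N_{IJ}=\det M[I^c,J^c]$ is primitive, and $\mathbf E(x,I)$ consists of $N_{IJ}$ faces of each type $J$, all with sign $\epsilon_{IJ}$. Iterates therefore have no cancellation.
- **(S)** The image of a near face, or of a well-projecting pair of near faces, projects well.
- **(C)** Every well-projecting pair of faces based at $0$ has a translate inside some $\mathbf E^kF$.
- **(G)** There are $m\ge1$ and a well-projecting set $\mathcal U$ of faces based at $0$, with $\mathcal U\subset\mathbf E^m\mathcal U$, such that the projection of $\Gamma=\bigcup_k\mathbf E^{mk}\mathcal U$ covers $K$.

Put $Q_k(F)=\bigcup_{F'\in\mathbf E^kF}M^kQ(F')$. Successive terms are at Hausdorff distance $O(\|M^k|_K\|)$, uniformly in $F$. So they converge to a compact set $\mathcal R(F)$, and
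$$\mathcal R(x,I)=x^*+\mathcal R(0,I),\qquad \mathcal R(F)=\bigcup_{F'\in\mathbf E^kF}M^k\mathcal R(F').\tag{8}$$

**Theorem B** ([LM, Theorems 1–3]). *Under these hypotheses:*

**(i)** *The sets $Q(F)$, $F\in\Gamma$, tile $K$. Moreover, $\mathbf E^m\Gamma=\Gamma$, and all faces of $\Gamma$ are near.*

**(ii)** *The sets $\mathcal R(F)$, $F\in\Gamma$, form a self-replicating tiling of $K$.*

**(iii)** *Suppose $\mathcal U=\{(0,D\setminus\{a\}):a\in D\}$ with $|D|=d$, and put $L=\sum_{a,b\in D}\mathbb Z(e_a-e_b)$. If $L^*$ is a lattice by which $\bigcup_{F\in\mathcal U}Q(F)$ tiles $K$, then $\bigcup_{F\in\mathcal U}\mathcal R(F)$ also tiles $K$ by $L^*$.*

Theorem 3 of [LM] is worded for "periodic elements", but its tile is defined there for the $d$-touching elements of (iii). That is the case we prove.

*Proof.* The matrix $N$ is the $(n-d+1)$-th exterior power of $M$, so its Perron eigenvalue is $\beta$ by (N). Pairing with a positive left eigenvector shows that
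$$Nr\ge\beta r\quad\Longrightarrow\quad Nr=\beta r.\tag{9}$$

Let $V_I$ be the signed volume of $Q(0,I)$. Jacobi's identity for complementary minors reads $\det (M^{-1}[J,I])=\epsilon_{IJ}N_{IJ}/\det M$. Expanding $\bigwedge_{i\in I}M^{-1}e_i$ and projecting to $K$ therefore gives
$$\sum_J\epsilon_{IJ}N_{IJ}V_J=\pm\beta V_I,$$
with a sign independent of $I$. Thus $\mathbf E$ multiplies signed volume by $\pm\beta$. By (9), $N|V|=\beta|V|$. Since $V\ne0$ and $N$ is primitive, all $V_I$ are nonzero.

(i) Let $(x,I)$ be near and let $(x',J)$ occur in its image. Then
$$0\le\beta\ell(x')<\sum_{b\notin J}\ell(\mathbf l(a_bs_b))\le\beta\sum_{b\notin J}\ell(e_b),$$
so $(x',J)$ is near. By (S) and induction, each $\mathbf E^k\mathcal U$ projects well. The sets $\mathbf E^{mk}\mathcal U$ increase, so (G) gives (i). The tiling is locally finite because all $V_I$ are nonzero.

(ii) By (8), we may apply (9) to $r_I=\operatorname{vol}\mathcal R(0,I)$. It shows that the unions in (8) are disjoint in measure. By (C), so are the tiles indexed by $\mathcal U$. By (8) again, so are those indexed by $\Gamma$.

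For each $k$, the sets $Q_{mk}(F)$, $F\in\Gamma$, cover $K$ by (i). Given $z\in K$, choose $F_k\in\Gamma$ with $z\in Q_{mk}(F_k)$. By local finiteness, $F_k$ takes only finitely many values. Any value $F$ taken infinitely often satisfies $z\in\mathcal R(F)$. So the tiles cover $K$, and (8) gives self-replication.

(iii) Let $F\in\mathcal U$. Almost every $z\in\mathcal R(F)$ lies in no other tile of (ii), so $F_k=F$ for all large $k$. Fatou's lemma and $N|V|=\beta|V|$ give
$$\operatorname{vol}\mathcal R(F)\le\liminf_k\operatorname{vol}Q_{mk}(F)\le\operatorname{vol}Q(F).$$
The total volume of these tiles is therefore at most that of $K/L^*$. It remains to show that they cover this torus.

Write $D=\{a_1<\dots<a_d\}$ and $c=\sum_i(-1)^i(0,D\setminus\{a_i\})$. In $\partial c$, the terms of type $D\setminus\{a,b\}$ based at $0$ cancel, and those based at $e_a$ and $e_b$ have opposite signs. So $c$ is a cycle modulo $L$. Its projection has signed volume
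$$\pm\det(e_{a_2}^*-e_{a_1}^*,\dots,e_{a_d}^*-e_{a_1}^*)\ne0 .$$
By the boundary identity, $M^k(\mathbf E^kc)^*$ is also a cycle on $K/L^*$. It has the same signed volume up to sign. The volume form is exact on a punctured torus, so by Stokes' theorem this cycle misses no point. Hence $\bigcup_{F\in\mathcal U}Q_k(F)$ covers the torus for every $k$, and so does its Hausdorff limit. ∎
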